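\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs}

\begin{document}
\title{Isolating black-hole ringdown at an exceptional point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A double pole makes a black hole ring as $(A+Bt)e^{-i\omega t}$. We prove that such poles occur in every Einstein--Maxwell multipole $\ell\ge2$ of nonrotating charged black holes in de Sitter space. We locate them in closed form at small $\Lambda$ and compute the gravitational-led amplitudes. Constrained initial data in any thin shell produce any chosen $A$ and $B$, with a remainder that decays at any chosen exponential rate. For rotating holes, data in any small ball set both coefficients and cancel any finite number of competing modes. A single-exponential fit to the isolated pair can return any frequency in an explicit disc, and its error can reach $86.6\%$.
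\end{abstract}

\maketitle

\textit{Introduction.---}A disturbed black hole settles down through quasinormal modes (QNMs). The geometry fixes their frequencies, and the disturbance fixes their amplitudes. Because energy escapes through the horizons, the mode problem is not self-adjoint, and two modes can merge at an exceptional point (EP). The Green function then has a double pole, which contributes $(A+Bt)e^{-i\omega_{\rm EP}t}$ to the signal.

EPs have been located numerically for massive scalars on Kerr \cite{Cavalcante} and for the coupled perturbations of Kerr--Newman \cite{Misas,Encounters,ZhaoZi}. Their waveforms have been studied in models \cite{Yang,Morikawa}, and semi-analytically for scalars in the Nariai limit \cite{Nakamoto}. Finite families of sources have been tuned to change the excitation \cite{Zhang,Shi}. The closest work is Ref.~\cite{Destounis}. It found an EP of a Kerr--Newman--de Sitter black hole numerically and computed $A$ and $B$ from data satisfying the linearized Einstein--Maxwell constraints. It also combined two such data sets to cancel $B$. Seven other modes remained in the signal. With those modes fixed, a refitted exponential missed the late curvature by only $0.014\%$.

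Here we show that the constraints place no restriction on these amplitudes. We first prove that the Einstein--Maxwell spectrum contains EPs in every multipole $\ell\ge2$, and we derive the full late-time curvature there. To our knowledge, no such proof has appeared before. We then extend the control of the amplitudes to rotating black holes, including that of Ref.~\cite{Destounis}. Finally, we find the exact range of frequencies that a single-exponential fit can return. All derivations are analytic.

\textit{Where the modes meet.---}We begin with the Reissner--Nordstr\"om--de Sitter solution, with $f=1-2M/r+Q^2/r^2-H^2r^2$ and $H^2=\Lambda/3$. We set $G=c=1$ and choose the unit of length so that the event and Cauchy horizons lie at $r_\pm=1\pm d$. The event and cosmological horizons have surface gravities $\kappa_+$ and $\kappa_c$. Odd-parity perturbations with $\ell\ge2$ reduce to \cite{Chandra,MellorMoss,KI}
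\begin{equation}
\begin{gathered}
(\partial_t^2-\partial_x^2+fU)Z=0,\qquad \mathrm dx=\mathrm dr/f,\\
U=\frac{\ell(\ell+1)}{r^2}-\frac{q}{r^3}+\frac{4Q^2}{r^4}.
\end{gathered}
\label{eq:master}
\end{equation}
Here $q=3M\pm\sqrt{9M^2+4Q^2\mu^2}$ and $\mu^2=(\ell-1)(\ell+2)$. The upper sign gives the gravitational-led sector and the lower sign the electromagnetic-led sector.

For small $d$ and $H$ there are two slowly damped families \cite{DRS,SZ}. The near-horizon (NH) modes lie near $-ik_+\kappa_+$ and the de Sitter modes near $-ik_c\kappa_c$, with integers $k_+\ge h_+$ and $k_c\ge h_c$. Here $h_c=\ell+1$, while $h_+=\ell$ in the gravitational-led sector and $h_+=\ell+2$ in the other. Two such modes meet near
\[
d_0=k_cH/k_+,\qquad -\operatorname{Im}\omega\simeq\gamma_0=k_cH .
\]
With $j=\min(h_+,h_c)$ and $c_h=(2h-3)!!$, define
\begin{equation}
\begin{gathered}
W=\frac{(2j-1)(j-1)}{j+1},\qquad n_h(k)=\frac{(k+h-1)!}{(k-h)!\,c_h^2},\\
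\eta=\frac{4\gamma_0}{W}\,d_0^{h_+}H^{h_c}\sqrt{n_{h_+}(k_+)\,n_{h_c}(k_c)} .
\end{gathered}
\label{eq:eta}
\end{equation}

\textbf{Result 1.} \textit{Fix $\ell\ge2$, either sector, and any $k_+\ge h_+$, $k_c\ge h_c$. For all sufficiently small $H$, the Green function of Eq.~\eqref{eq:master} has a pole of order exactly two at each of two horizon separations}
\begin{equation}
d_\pm=d_*\pm\frac{2\eta}{k_+}\,[1+o(1)],\qquad d_*=d_0+o(H^2).
\label{eq:location}
\end{equation}
\textit{The double poles are purely imaginary, with $\omega_{\rm EP}=-i\gamma_0+o(H^2)$. Each splits as $\sqrt{d-d_\pm}$. For $d_-<d<d_+$ the two modes leave the imaginary axis.}

For the gravitational-led quadrupole fundamentals, $k_+=2$ and $k_c=3$, this gives
\[
d_0=\tfrac32H,\qquad \omega_{\rm EP}\simeq-i\sqrt{3\Lambda},\qquad \eta=108\sqrt5\,H^6 .
\]

\textit{Why the two families attract.---}Put $s=-i\omega$. Let $E(s)$ be the solution that enters the event horizon and $C(s)$ the one that leaves through the cosmological horizon. Write $[u,v]=u_xv-uv_x$. The QNMs are zeros of $D(s)=[E(s),C(s)]$. Flux conservation, continued to complex $s$, reads
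\begin{equation}
D(s)D(-s)=T_+(s)T_c(s)-4s^2,
\label{eq:flux}
\end{equation}
with $T_+=[E(s),C(-s)]$ and $T_c=[E(-s),C(s)]$.

Each of $T_+$ and $T_c$ sees only one family. Near the encounter, $T_+$ has one zero $s_+$ and $T_c$ has one zero $s_c$. Equation~\eqref{eq:flux} then reduces the QNM condition to
\begin{equation}
(s-s_+)(s-s_c)=(-1)^{h_++h_c}\,\eta^2\,[1+o(1)].
\label{eq:twolevel}
\end{equation}
In both sectors $h_+$ and $h_c$ differ by one. The right-hand side is therefore negative, and the roots merge when $s_+-s_c\simeq\pm2\eta$. The coupling vanishes in the leading matched approximation, so its sign requires a first-order calculation at each horizon. Appendices~\ref{app:match}--\ref{app:merge} give the proof.

\textit{Amplitudes from constrained data.---}Let $X_A=\varepsilon_A{}^B\partial_BY_{\ell m}$. For any smooth $p(r)$ of compact support in the exterior, take
\begin{equation}
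\delta g_{rA}=-\frac{r\,p}{\mu^2f}X_A,\qquad \delta F_{tA}=-\frac Qq\,p\,X_A ,
\label{eq:data}
\end{equation}
with the extrinsic curvature and magnetic field unperturbed. These data solve the linearized constraints with no elliptic correction. They correspond to $Z=0$ and $\partial_tZ=p$. Real data follow by adding the conjugate sector, and we take $m\ne0$ so that the two sectors are distinct. Up to a constant and a spin-weighted harmonic, the gauge-invariant curvature $\delta\Psi_0$ is
\begin{equation}
\mathcal O=r^{-2}(\partial_r+f^{-1}\partial_t)^2(rZ),
\label{eq:obs}
\end{equation}
which we evaluate at an observer radius $r_o$ (Appendix~\ref{app:time}).

In the gravitational-led sector, at $d=d_\pm$ and with $p$ and $r_o>1$ fixed as $H\to0$, the double pole has
\begin{equation}
\begin{aligned}
A&=A_0[\mathcal J+o(1)],\qquad B=\mp\eta A_0[\mathcal J+o(1)],\\
A_0&=(-1)^\ell\,\frac{4\ell(\ell-1)\,\gamma_0\,d_0^{2\ell}\,n_\ell(k_+)}{W^2\,r_o(r_o-1)^{\ell+2}},\\
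\mathcal J&=\int\frac{r\,[r-2/(\ell+1)]}{(r-1)^{\ell+2}}\,p(r)\,\mathrm dr .
\end{aligned}
\label{eq:amp}
\end{equation}
For the quadrupole fundamentals, $A_0=729H^5/[r_o(r_o-1)^4]$. If $p\ge0$ is not identically zero, it excites the linear term. That term overtakes the constant one only at $t\simeq1/\eta$, so seeing it earlier requires tuned data.

\textit{Isolating the merged pair.---}Such tuning is always possible, and it can remove the competing modes at the same time.

\textbf{Result 2.} \textit{Take any EP of Result 1, any open interval of exterior radii, any $\Gamma>0$, and any $r_o$ outside a discrete set. For every $(A,B)\in\mathbb C^2$ there is a smooth $p$, supported in that interval and linear in $(A,B)$, for which the data~\eqref{eq:data} give}
\begin{equation}
\mathcal O(t)=(A+Bt)e^{-i\omega_{\rm EP}t}+O(e^{-\Gamma t}),\qquad t\to\infty .
\label{eq:pure}
\end{equation}

This statement concerns the complete evolved curvature, and $A=0$ is allowed.

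With rotation, the constraints no longer reduce to a free radial profile. The radiative equations separate \cite{HintzKN,Zhao,Yoshida}, but their initial values must come from a metric and a Maxwell field. We generate admissible data with conserved sources acting just before the initial slice. Denote the horizon angular velocities by $\Omega_+$ and $\Omega_c$.

\textbf{Result 3.} \textit{Take a nonextremal Kerr--Newman--de Sitter black hole with $aQ\ne0$, and fix $|m|\ge2$. Choose finitely many distinct poles $\omega_j$, of any orders $N_j$. Suppose that each lies on a simple angular branch and that $\operatorname{Re}\omega_j\ne m\Omega_+,m\Omega_c$. Then real, smooth solutions of the linearized constraints, supported in any given ball of the exterior slice $t=0$, realize all values of the $\sum_jN_j$ complex excitation coefficients.}

Any of these poles can thus be removed from the signal. If the curvature of mode $j$ is nonzero at the observer, the polynomial multiplying $e^{-i\omega_jt}$ can be any polynomial of degree below $N_j$ (Appendix~\ref{app:rot}).

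The numerical spectrum of Ref.~\cite{Destounis} meets these conditions. There $m=2$, $m\Omega_+\simeq0.5674$ and $m\Omega_c\simeq0.000218$. The EP and the seven NH poles have real parts above $0.572$, and the two de Sitter poles have real parts near $0.000210$. The reported $B\ne0$ shows that the observer sees the merged mode. Granting that spectrum, one disturbance in an arbitrarily small ball sets $A$ and $B$ at will and cancels all nine other poles.

\textit{What a fit can return.---}Once the pair is isolated, the bias of an ordinary fit can be found exactly. Let $\gamma=-\operatorname{Im}\omega_{\rm EP}$. Fit $(A+Bt)e^{-i\omega_{\rm EP}t}$ by one damped exponential, with free complex amplitude and frequency, by least squares on $t\ge t_0$.

\textbf{Result 4.} \textit{As $(A,B)\ne0$ varies, the best-fit frequencies fill exactly the disc}
\begin{equation}
|\omega_{\rm fit}-\omega_{\rm EP}+2i\gamma|\le2\sqrt2\,\gamma .
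\label{eq:disc}
\end{equation}
\textit{The relative error of the best fit takes every value from $0$ to $\sqrt3/2$, and no larger value.}

At fixed geometry, the inferred damping rate can therefore be anything from $(3-2\sqrt2)\gamma$ to $(3+2\sqrt2)\gamma$. At the EP of Ref.~\cite{Destounis}, the inferred oscillation frequency of the pair can move by up to $11\%$. For the EPs of Result 1, the complete signal approaches these limits as $t_0\to\infty$ (Appendix~\ref{app:fit}).

\textit{Conclusions and discussion.---}Einstein--Maxwell theory has gravitational ringdowns whose late curvature is a pure $te^{-\gamma t}$ term, and smooth constrained data of compact support produce them. The near agreement between an EP waveform and a shifted exponential depends on the disturbance and on the fitting window. Other disturbances of the same black hole give a pair signal that no single exponential fits to better than $86.6\%$.

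The results have limits. The EPs whose existence we prove are nonrotating, nonoscillatory, and closely spaced in charge. The existence of the rotating EP of Ref.~\cite{Destounis} remains a numerical result. With rotation we control the pole contributions, but we do not prove a remainder estimate like Eq.~\eqref{eq:pure}. We also give no bound on the size of the tuned data, and we do not claim that a merger produces them.

\appendix
\setcounter{secnumdepth}{1}
\begin{center}{\Large\bf Supplemental material}\end{center}

\section{Geometry and low-frequency matching}\label{app:match}

In our units,
\[
r^2f=[(r-1)^2-d^2]\,[1-H^2(3+d^2)-H^2r(r+2)],
\]
so $M=1-2H^2(1+d^2)$ and $Q^2=(1-d^2)[1-H^2(3+d^2)]$. Put $d=\lambda H$, with $\lambda$ in a small complex disc about $k_c/k_+$. All quantities below are holomorphic in $\lambda$, and all estimates are uniform in it. We take $s=O(H)$. Related limits for scalar waves are treated in Refs.~\cite{HintzXie,HintzNE}.

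The two horizons can be treated together. At the event horizon set $\rho=r-1$, $\tilde f=f$, $\tilde U=U$ and $(\varepsilon,h,\kappa)=(d,h_+,\kappa_+)$. At the cosmological horizon set $\rho=1/r$, $\tilde f=f/r^2$, $\tilde U=r^2U$ and $(\varepsilon,h,\kappa)=(H,h_c,\kappa_c)$. In both cases the radial equation is
\begin{equation}
(\tilde f\psi_\rho)_\rho=(\tilde U+s^2/\tilde f)\psi .
\label{eq:rho}
\end{equation}
Now put $\rho=\varepsilon v$, $F=\tilde f/\varepsilon^2$ and $\sigma=s/\varepsilon$. On bounded ranges of $v$,
\begin{equation}
\begin{gathered}
(F\psi')'=(\tilde U+\sigma^2/F)\psi,\\
F=F_0+\varepsilon F_1+O(\varepsilon^2),\qquad F_0=v^2-1,\\
\tilde U=h(h-1)+\varepsilon u_1v+O(\varepsilon^2).
\end{gathered}
\label{eq:scaled}
\end{equation}
Here $u_1$ is a constant. We have $F_1=-2v(v^2-1)$ at the event horizon and $F_1=-2v^3$ at the cosmological horizon. The value $\tilde U=h_+(h_+-1)$ follows from $q\to2\ell+4$ or $2-2\ell$. At the zero $v_h\simeq1$ of $F$, both cases give
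\begin{equation}
\kappa=\tfrac12\varepsilon F'(v_h)=\varepsilon\,[1-2\varepsilon+O(\varepsilon^2)].
\label{eq:kappa}
\end{equation}

Let $z=s/\kappa$, written $z_+$ or $z_c$ at the two horizons. Let $\psi(z)$ be the Frobenius solution with leading term $[(v-v_h)/2]^{z/2}$. This defines $E$ and $C$, and it gives
\[
[E(s),E(-s)]=2s,\qquad [C(s),C(-s)]=-2s .
\]
The identity $[a,b][c,e]-[a,c][b,e]+[a,e][b,c]=0$ for four solutions then yields Eq.~\eqref{eq:flux}.

The solution $\psi(z)$ is meromorphic in $z$, with at most simple poles at the negative integers. Away from these it converges, as $H\to0$, to the Legendre solution
\[
\Big(\frac{v-1}{v+1}\Big)^{z/2}{}_2F_1\Big(h,1-h;1+z;\frac{1-v}2\Big).
\]
The series terminates. For large $v$ this solution is $v^{h-1}[c_hw_h(z)+O(1/v)]$, where
\[
w_h(z)=\frac1{(z+1)(z+2)\cdots(z+h-1)} .
\]
For integers $k\ge h$,
\begin{equation}
w_h(k)\,w_h(-k)=(-1)^{h-1}\frac{k}{c_h^2\,n_h(k)} .
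\label{eq:ww}
\end{equation}

To cross the intermediate region, fix a small $\rho_0$ and consider $H/\rho_0\le\rho\le\rho_0$. There $\tilde f/\rho^2=1+O(e)$ and $\tilde U+s^2/\tilde f=h(h-1)+O(e)$, with $e=\rho+H^2/\rho^2$. The vector $y=(\rho/\varepsilon)^{1-h}(\psi,\tilde f\psi_\rho/\rho)^{\mathsf T}$ obeys
\[
\rho\,y_\rho=\left[\begin{pmatrix}1-h&1\\h(h-1)&-h\end{pmatrix}+O(e)\right]y .
\]
The constant matrix has eigenvalues $0$ and $1-2h$, and null vector $(1,h-1)^{\mathsf T}$. Its forward propagator is therefore bounded. Also $\int e\,\mathrm d\rho/\rho=O(\rho_0)$. Gronwall's inequality gives
\[
y(\rho_0)=c_hw_h(z)\,(1,h-1)^{\mathsf T}+O(\rho_0)+o(1).
\]

On compact subsets of $r>1$, Eq.~\eqref{eq:rho} tends to the static equation on extremal Reissner--Nordstr\"om. Its exponents at $\rho=0$ are $h-1$ and $-h$. Let $H\to0$ and then $\rho_0\to0$. The last estimate shows that every limit point of $\varepsilon^{h-1}\psi$ is the unique static solution with leading term $c_hw_h(z)\rho^{h-1}$. Hence, with all $r$-derivatives on compact sets,
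\begin{equation}
\begin{aligned}
d^{h_+-1}E&=c_{h_+}w_{h_+}(z_+)\,\varphi_E+o(1),\\
H^{h_c-1}C&=c_{h_c}w_{h_c}(z_c)\,\varphi_C+o(1),
\end{aligned}
\label{eq:limit}
\end{equation}
where $\varphi_E\sim(r-1)^{h_+-1}$ as $r\to1$ and $\varphi_C\sim r^{-\ell}$ as $r\to\infty$.

Substitution in the static equation verifies
\[
\varphi_C=\frac{r-2/(\ell+1)}{r(r-1)^\ell},\qquad
\varphi_E=\frac{(r-1)^{\ell+1}(\ell r+2)}{(\ell+2)r},
\]
the first in the gravitational-led sector and the second in the electromagnetic-led sector. Evaluating the Wronskian at $r\to1$ in the first case, and at $r\to\infty$ in the second, gives $[\varphi_E,\varphi_C]=W$. Therefore, for either choice of each sign,
\begin{equation}
\begin{gathered}
{}[E(\pm s),C(\pm' s)]=\mathcal K\,[w_{h_+}(\pm z_+)w_{h_c}(\pm' z_c)+o(1)],\\
\mathcal K=Wc_{h_+}c_{h_c}\,d^{1-h_+}H^{1-h_c}.
\end{gathered}
\label{eq:wronsk}
\end{equation}
This is uniform when the arguments range over compact sets that avoid the negative integers.

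\section{Residue at the horizon frequencies}\label{app:residue}

Fix an integer $k\ge h$. The residue of $\psi(z)$ at $z=-k$ is a solution with exponent $k/2$. Thus $\psi(z)=R\,\psi(-z)/(z+k)+\psi_{\rm reg}(z)$, with $\psi_{\rm reg}$ holomorphic at $z=-k$. We show that, at either horizon,
\begin{equation}
R=2k\varepsilon\,\frac{w_h(-k)}{w_h(k)}+O(\varepsilon^2).
\label{eq:R}
\end{equation}

One circuit around $v_h$ multiplies $\psi(z)$ by $e^{i\pi z}$. At $z=-k$ it therefore sends $\psi_{\rm reg}$ to $(-1)^k[\psi_{\rm reg}+2\pi iR\,\psi(k)]$.

For $\varepsilon=0$ and $v=\coth\vartheta$, Eq.~\eqref{eq:scaled} with $\sigma^2=k^2$ has the Gegenbauer solution
\[
\psi_0=\frac{2^h(k-h)!\,(h-1)!}{(k-1)!}\,\sinh^h\!\vartheta\;C^{(h)}_{k-h}(\cosh\vartheta).
\]
It behaves as $e^{k\vartheta}$ at the horizon and is $O(v^{-h})$ at infinity. It equals $(v^2-1)^{-k/2}$ times a polynomial of definite parity. Hence $\psi_0^2$ and $\psi_0'^2$ are even rational functions with poles only at $v=\pm1$.

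Take a fixed circle about $v=1$. Let $\phi$ solve Eq.~\eqref{eq:scaled} at $z=-k$, with $(\phi,F\phi')=(\psi_0,F_0\psi_0')$ at one point of the circle. Then $\phi=\psi_0+O(\varepsilon)$ along it. With $P=\tilde U+\sigma^2/F$ and $P_0=P|_{\varepsilon=0}$,
\[
(F\phi'\psi_0-F_0\psi_0'\phi)'=(F-F_0)\phi'\psi_0'+(P-P_0)\phi\psi_0 .
\]
The bracket starts at zero. The coefficient of $\psi_{\rm reg}$ in $\phi$ is $1+O(\varepsilon)$, and $F[\psi(k)'\phi-\psi(k)\phi']=2k+O(\varepsilon)$. After one circuit the bracket is therefore $4\pi ikR\,[1+O(\varepsilon)]$.

By Eq.~\eqref{eq:kappa}, $\sigma^2=k^2(1-4\varepsilon)+O(\varepsilon^2)$. Integrating around the circle gives
\begin{gather*}
2kR=\varepsilon\operatorname*{Res}_{v=1}\big[g-4k^2\psi_0^2/F_0\big]+O(\varepsilon^2),\\
g=F_1\big(\psi_0'^2-k^2\psi_0^2/F_0^2\big)+u_1v\,\psi_0^2 .
\end{gather*}
The rational function $g$ is odd, so its residues at $v=1$ and $v=-1$ are equal. It has no other poles, and it is $O(v^{1-2h})$ at infinity with $h\ge2$. The two residues thus sum to zero, and each vanishes.

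For the remaining term put $\xi=e^{-2\vartheta}$, so that $\mathrm dv/F_0=\mathrm d\xi/(2\xi)$. The residue is half the constant term of the Laurent polynomial $\psi_0^2$ in $\xi$. We compute it by averaging over $\vartheta=i\theta$, using
\[
\int_0^\pi\!\sin^{2h}\!\theta\,[C^{(h)}_n(\cos\theta)]^2\mathrm d\theta=\frac{\pi2^{1-2h}(n+2h-1)!}{n!\,(n+h)\,[(h-1)!]^2}.
\]
The result is
\[
\operatorname*{Res}_{v=1}\frac{\psi_0^2}{F_0}=(-1)^h\frac{(k-h)!\,(k+h-1)!}{k!\,(k-1)!}=-\frac{w_h(-k)}{w_h(k)},
\]
which proves Eq.~\eqref{eq:R}. As a check, two steps of the Frobenius recursion at the event horizon give $R=-12d+O(d^2)$ for $h=k=2$.

\section{Coalescence and the pair amplitude}\label{app:merge}

Restrict $s/H$ to a small disc about $-k_c$. Shrink the $\lambda$ disc so that $-k_+\kappa_+/H$ stays well inside it. Then $D(-s)\ne0$ by Eq.~\eqref{eq:wronsk}.

The function $(z_++k_+)T_+/\mathcal K$ is holomorphic in the disc. By Eq.~\eqref{eq:wronsk} and the maximum principle, it approaches $(z_++k_+)w_{h_+}(z_+)w_{h_c}(-z_c)$ uniformly. By Rouch\'e's theorem it has exactly one zero $s_+$. The same holds for $T_c$, so
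\[
T_+=\mathcal Ka_+\frac{s-s_+}{s+k_+\kappa_+},\qquad T_c=\mathcal Ka_c\frac{s-s_c}{s+k_c\kappa_c}.
\]
The holomorphic factors are $a_+=w_{h_+}(z_+)w_{h_c}(-z_c)+o(1)$ and $a_c=w_{h_+}(-z_+)w_{h_c}(z_c)+o(1)$.

At $z_+=-k_+$, the product $(z_++k_+)T_+$ equals $R\,D(-s)$. Equations~\eqref{eq:wronsk} and \eqref{eq:R}, and their counterparts for $T_c$, now give
\begin{equation}
\begin{aligned}
s_++k_+\kappa_+&=-2k_+d^2\,[1+o(1)],\\
s_c+k_c\kappa_c&=-2k_cH^2\,[1+o(1)].
\end{aligned}
\label{eq:shift}
\end{equation}
With Eq.~\eqref{eq:kappa}, this means $s_+=-k_+d+o(H^2)$ and $s_c=-k_cH+o(H^2)$. Both are holomorphic in $\lambda$ and real for real $\lambda$. Cauchy's estimate gives $\partial_ds_+=-k_++o(H)$ and $\partial_ds_c=o(H)$. Hence $s_+=s_c=:s_*$ at a unique real $d_*=d_0+o(H^2)$.

Equation~\eqref{eq:flux} becomes
\begin{gather*}
D(s)D(-s)=\frac{\mathcal K^2a_+a_c\,\mathcal B}{(s+k_+\kappa_+)(s+k_c\kappa_c)},\\
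\mathcal B=(s-s_+)(s-s_c)-\frac{4s^2(s+k_+\kappa_+)(s+k_c\kappa_c)}{\mathcal K^2a_+a_c}.
\end{gather*}
Set $s=s_*+\eta X$ and $d=d_*+\eta Y/k_+$, with $X$ and $Y$ bounded and complex. Since $\eta=O(H^6)$, Eq.~\eqref{eq:shift} gives
\[
(s+k_+\kappa_+)(s+k_c\kappa_c)=4k_+k_cd_0^2H^2\,[1+o(1)].
\]
In particular $s$ avoids the poles of $E$ and $C$. By Eq.~\eqref{eq:ww},
\[
a_+a_c=\frac{(-1)^{h_++h_c}\,k_+k_c\,[1+o(1)]}{c_{h_+}^2c_{h_c}^2\,n_{h_+}(k_+)\,n_{h_c}(k_c)} .
\]
Substitution gives Eq.~\eqref{eq:twolevel} with $\eta$ as in Eq.~\eqref{eq:eta}. Equivalently,
\begin{equation}
\mathcal B/\eta^2\longrightarrow X^2+XY+1
\label{eq:normal}
\end{equation}
locally uniformly on $\mathbb C^2$.

For $|Y|\le3$ and small $H$, the function $D$ thus has exactly two zeros $X_1,X_2$ in $|X|<4$, counted with multiplicity. The discriminant $(X_1-X_2)^2$ is holomorphic in $Y$, real for real $Y$, and converges to $Y^2-4$. It therefore has exactly two zeros. They are simple and real, they tend to $\pm2$, and the discriminant is negative between them.

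At these two values, $D$ has a real double zero at $X=\mp1+o(1)$. The solutions $E$ and $C$ are holomorphic and nonzero there. The Green function $G=E(x_<)C(x_>)/D$ therefore has a pole of order exactly two, with a single mode function. This proves Result~1.

For the amplitude, write $\hat E=E(-s)$, $\hat C=C(-s)$ and $\hat D=D(-s)$. Taking Wronskians shows that $\hat DE=T_+\hat E-2s\hat C$ and $\hat DC=T_c\hat C-2s\hat E$.

Consider the circle $|s-s_{\rm EP}|=2\eta$, where $s_{\rm EP}=-i\omega_{\rm EP}$. On it, $T_+$, $T_c$ and $s$ are all of exact order $H$. In the gravitational-led sector $\hat E/\hat C=O(H)$, by Eq.~\eqref{eq:limit}. Hence, to relative accuracy $o(1)$ on the circle,
\[
G\simeq\frac{-2sT_c\,\hat C(x)\hat C(x')}{\hat D\,(T_+T_c-4s^2)}
=\frac{-2s(s+k_+\kappa_+)(s-s_c)\,\hat C(x)\hat C(x')}{\hat D\,\mathcal Ka_+\mathcal B}.
\]
Inserting Eqs.~\eqref{eq:ww}--\eqref{eq:wronsk}, \eqref{eq:shift} and \eqref{eq:normal} gives
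\[
G\simeq(-1)^\ell\frac{4\gamma_0d_0^{2\ell}n_\ell(k_+)}{W^2}\,\varphi_C(r)\varphi_C(r')\,\frac{s-s_c}{(s-s_{\rm EP})^2}.
\]
The two Laurent coefficients follow by integrating around the circle, with $s_{\rm EP}-s_c=\mp\eta\,[1+o(1)]$. In this limit the observable~\eqref{eq:obs} acts as
\[
r^{-2}(r\varphi_C)''=\frac{\ell(\ell-1)}{r(r-1)^{\ell+2}},
\]
and $\int\varphi_C\,p\,\mathrm dx\to\mathcal J$. This proves Eq.~\eqref{eq:amp}.

\section{Constrained data and the late-time curvature}\label{app:time}

Take the background potential $-Q\,\mathrm dt/r$. In Regge--Wheeler gauge, write $\delta g_{aA}=r^2\beta_aX_A$ for $a\in\{t,r\}$, and let the potential perturbation be $\mathcal AX_A$. Put $\mathcal G=\partial_t\beta_r-\partial_r\beta_t$ and $\Pi=r^4\mathcal G-4Q\mathcal A$. The odd-parity equations \cite{KI} are
\begin{gather*}
\mu^2r^2\beta_t=-f\partial_r\Pi,\qquad \mu^2r^2\beta_r=-f^{-1}\partial_t\Pi,\\
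f^{-1}(\partial_x^2-\partial_t^2)\mathcal A=\ell(\ell+1)\mathcal A/r^2+Q\mathcal G .
\end{gather*}
Because $q(q-6M)=4Q^2\mu^2$, they are solved by $\Pi=rZ$ and $\mathcal A=-QZ/q$ whenever $Z$ solves Eq.~\eqref{eq:master}. Setting $Z=0$ and $\partial_tZ=p$ gives Eq.~\eqref{eq:data}. These are the data of a solution, so they satisfy the constraints.

Let $l=\partial_r+f^{-1}\partial_t$. Then $\delta\Psi_0$ is a constant multiple of $r^{-2}\,l(r^2l^a\beta_a)$ times the spin-two harmonic. Since $r^2l^a\beta_a=-l(\Pi)/\mu^2$, this gives Eq.~\eqref{eq:obs}.

We next justify the mode expansion. Near each horizon, $fU=\sum_{i\ge1}V_i\xi^i$ is a convergent series in $\xi=e^{-2\kappa|x|}$. Up to normalization, $E$ and $C$ have the form $e^{-s|x|}\sum_{n\ge0}b_n\xi^n$ there, with $b_0=1$ and
\[
4n\kappa(n\kappa+s)\,b_n=\sum_{i=1}^nV_i\,b_{n-i}.
\]
Suppose $|V_i|\le V\xi_0^{-i}$. Since $|n\kappa+s|\ge|\operatorname{Im}s|$, induction gives $|b_n|\xi_0^n\le V/(4\kappa|\operatorname{Im}s|)$ for $n\ge1$ and large $|\operatorname{Im}s|$.

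The Volterra equation carries this estimate across any compact range of $x$. In every vertical strip, $E$ and $C$ thus approach free waves, with relative error $O(1/|s|)$. Each strip therefore contains finitely many poles, and $G=O(1/|s|)$ at large $|s|$.

Let $\mathsf H=-\partial_x^2+fU$. The Laplace transform of $Z$ is $Gp$, and $Gp=s^{-2}(p-G\mathsf Hp)$. Iterating this identity gives explicit powers of $1/s$ plus a term that decays as fast as we wish. We may therefore shift the inversion contour to $\operatorname{Re}s=-\Gamma$. We increase $\Gamma$ if necessary, so that the line lies to the left of the EP and avoids the poles. The explicit powers contribute nothing on that line for $t>0$. Hence $Z$ and its derivatives equal a finite sum of residues plus $O(e^{-\Gamma t})$.

For small $H$ we have $U>0$ in the exterior. Indeed, at $H=0$ one has $r^2U\ge\ell(\ell-1)$ for $r\ge1$. Positivity excludes poles at $s=0$ and in $\operatorname{Re}s>0$. Equation~\eqref{eq:flux} gives $|D|^2\ge4|s|^2$ on the imaginary axis. All poles $s_j$ thus have $\operatorname{Re}s_j<0$, so the numbers $s_j^2$ are distinct and nonzero.

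If $E$ or $C$ has a pole at $s_j$, multiply it by $s-s_j$. Near $s_j$ we can then write $C=cE+Du$, with $c$ and $u$ holomorphic and $c(s_j)\ne0$. The principal part of $Gp$ is that of
\[
c(s)E(x,s)\,\frac{I(s)}{D(s)},\qquad I(s)=\int E(x,s)\,p\,\mathrm dx .
\]
For a pole of order $N_j$, it depends only on $\partial_s^iI(s_j)$ with $i<N_j$.

The functions $\partial_s^iE(\cdot,s_j)$ are generalized eigenfunctions of $\mathsf H$, of rank $i+1$, for the distinct eigenvalues $-s_j^2$. They are therefore linearly independent on every interval. Let $\chi\ge0$ be a nonzero bump function in the chosen interval, and take $p$ to be $\chi$ times a combination of their complex conjugates. The resulting Gram matrix is positive definite, so the numbers $\partial_s^iI(s_j)$ can be prescribed freely. We set them to zero at every pole with $\operatorname{Re}s_j>-\Gamma$, except the EP.

At the EP, let $\mathcal O_E=r^{-2}e^{-sx}\partial_r^2(e^{sx}rE)$ be the curvature of the mode. Then $B=2c\,\mathcal O_EI/D''$, and $A$ equals $2c\,\mathcal O_EI'/D''$ plus a multiple of $I$. Both are arbitrary if $\mathcal O_E(r_o)\ne0$.

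Near the event horizon, $e^{sx}rE$ behaves as $(r-r_+)^{s/\kappa_+}$ with $s<0$, so it is not linear in $r$. The analytic function $\mathcal O_E$ therefore has only isolated zeros. This proves Result~2.

\section{Local control with rotation}\label{app:rot}

We use the Boyer--Lindquist conventions of Refs.~\cite{Destounis,Zhao}. Thus $\Delta=(r^2+a^2)(1-H^2r^2)-2Mr+Q^2$, $T^2=1+H^2a^2\cos^2\theta$, $\Xi=1+H^2a^2$, and $K_r=a\Xi m-(r^2+a^2)\omega$. Put $\varrho=r+ia\cos\theta$ and $b=\bar\varrho^2/\varrho$. The principal tetrad is $(l,n,\mathfrak m,\bar{\mathfrak m})$.

In the gauge $\delta\Phi_0=\delta\Phi_2=0$, let $y_1,\dots,y_4$ be the rescaled perturbations of $\Psi_0,\Psi_1,\kappa_{\rm NP},\sigma_{\rm NP}$, with $y_1=\delta\Psi_0$. They obey Chandrasekhar's system \cite{Chandra}, in the form of Eq.~(2.9) of Ref.~\cite{Zhao}:
\begin{equation}
\begin{aligned}
\mathsf Ly_1-\mathsf Dy_2+2F_+y_3&=0,\\
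\mathsf Ny_1+\mathsf L'y_2-2F_-y_4&=0,\\
\mathsf Dy_4-\mathsf L'y_3-y_1/b&=0,\\
\mathsf Ny_3+\mathsf Ly_4-2y_2/b&=0 .
\end{aligned}
\label{eq:NP}
\end{equation}
Here $F_\pm$ are functions, and $\mathsf N$ and $\mathsf L'$ are first-order operators. We need only
\begin{gather*}
\mathsf D=\partial_r+iK_r/\Delta+3/\bar\varrho,\\
\mathsf L=T\partial_\theta+\frac{\Xi m}{T\sin\theta}+2T\cot\theta+\text{bounded terms}.
\end{gather*}

We take three facts from Secs.~3--5 of Ref.~\cite{Zhao}.

(i) Invertible, frequency-independent matrices turn Eq.~\eqref{eq:NP} into a separated system $\mathcal Q(\omega)\mathbf q=0$, with $\mathcal Q$ linear in $\omega$. The radial equation is traceless. The matrices are analytic in the exterior off the axis. They are $\sqrt{\sin\theta}$ times bounded functions at the axis, and they have expansions in $\Delta^{1/4}$ at the cosmological horizon $r_c$.

(ii) The regular angular solutions satisfy $\chi=O(\sqrt{\sin\theta})$.

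(iii) The outgoing radial solution is $\mathcal H^{-1}$ times a series in $(r_c-r)^{1/4}$, where $\mathcal H=\exp(i\int K_r\,\mathrm dr/\Delta)$.

\emph{The excitation coefficients.} Let $E$ and $C$ now be the two-component radial solutions on the angular branch of $\omega_j$, and let $D=\det(E,C)$. The transformed field obeys $\mathcal Q\tilde{\mathbf q}=i\mathcal Q_\omega\mathbf q(0)$. Writing $C=cE+Du$ in the Green functional of Ref.~\cite{Destounis} shows that the principal part at $\omega_j$ is that of $c\,(E\otimes\chi)I_j/D$. Here
\begin{gather*}
I_j(\omega)=\int\psi_j^{\mathsf T}\,i\mathcal Q_\omega\mathbf q(0)\,\mathrm dr\,\mathrm d\theta,\\
\psi_j^{\mathsf T}=\frac{(E^{\mathsf T}i\sigma_2)\otimes\chi^{\mathsf T}}{T\int\chi^{\mathsf T}\chi\,\mathrm d\theta/T}.
\end{gather*}
For data of compact support, the integral needs no analytic continuation. The excitation coefficients are $\partial_\omega^iI_j(\omega_j)$ with $i<N_j$. If the curvature of the mode is nonzero at the observer, they determine the polynomial multiplying $e^{-i\omega_jt}$ through an invertible triangular map.

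For every $\omega$ near $\omega_j$, the function $\psi_j$ solves the transposed separated system. By (i), it corresponds to a solution $v=(v_1,\dots,v_4)$ of the transpose of Eq.~\eqref{eq:NP}, taken with the measure $\sin\theta\,\mathrm dr\,\mathrm d\theta$. By (i) and (ii), $v$ is bounded at the axis.

At $\omega_j$ the solutions $E$ and $C$ are proportional. By (iii), each nonzero component of $v$ then has an expansion
\begin{equation}
\mathcal H^{-1}v_i=(r_c-r)^{\nu}\,[\alpha(\theta)+o(1)],\qquad\alpha\not\equiv0,
\label{eq:exponent}
\end{equation}
with $\alpha$ bounded and $\nu\in-i(\omega_j-m\Omega_c)/\kappa_c+\mathbb Z/4$. Since $\operatorname{Re}\omega_j\ne m\Omega_c$, the exponent $\nu$ is not real.

\emph{Admissible data.} We use an adjoint construction in the spirit of Ref.~\cite{Wald}. Choose a small open spacetime region, off the axis and just before the slice, whose causal future meets the slice inside the given ball. For a complex test function $\zeta$ supported in this region, define a real symmetric tensor $\tau$ by
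\[
\int\tau^{ab}\,\delta g_{ab}=2\operatorname{Re}\int\zeta\;\overline{\delta\Psi_0[\delta g]}
\]
for all real $\delta g$. Because $\delta\Psi_0$ is gauge invariant, $\nabla_a\tau^{ab}=0$.

Solve the linearized Einstein--Maxwell equations with the extra stress $\tau$, no extra current, and retarded conditions. In harmonic and Lorenz gauges this is a system of wave equations, and conservation of $\tau$ propagates the gauge conditions. The source has switched off before $t=0$. The data on that slice are therefore real and smooth, satisfy the source-free constraints, and are supported in the ball.

The congruence $l$ is geodesic, shear-free, and aligned with the background curvature. Consequently, $\delta\Psi_0$ involves only $\delta g_{ll}$, $\delta g_{l\mathfrak m}$ and $\delta g_{\mathfrak m\mathfrak m}$. The last component enters through a second-order operator along $l$, with constant nonzero leading coefficient. It follows that $\tau_{ll}=\tau_{l\mathfrak m}=0$, and that $\tau_{\mathfrak m\mathfrak m}$ is a second-order operator along $l$ applied to $\zeta$.

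The first two equations in~\eqref{eq:NP} are Bianchi identities, and the third is a Ricci identity with no Ricci term. The fourth combines Maxwell's equations with two further Ricci identities. The only perturbed Ricci components in these equations are $\Phi_{00}$, $\Phi_{01}$ and $\Phi_{02}$. The last occurs only in the second equation, as $(l-\bar\rho_{\rm NP})\Phi_{02}$.

Thus only the second equation acquires a source. It has the form $\mathsf S\zeta$, where $\mathsf S$ is a third-order operator along $l$. Its coefficients are independent of $t$ and $\phi$ and are analytic in $r$ across $r_c$. Its leading coefficient does not vanish.

Pair the sourced system with $e^{i\omega t-im\phi}v$ and integrate over $t<0$. Only the boundary term at $t=0$ remains, and
\[
I_j(\omega)=\frac1{2\pi}\int e^{i\omega t-im\phi}\,v_2\;\mathsf S\zeta\,\sin\theta\,\mathrm dt\,\mathrm dr\,\mathrm d\theta\,\mathrm d\phi .
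\]
The map from $\zeta$ to the excitation coefficients is therefore complex linear.

\emph{Surjectivity.} Suppose that this map is not onto. Then a nontrivial combination of the functions $\partial_\omega^i(e^{i\omega t-im\phi}v_2)$, evaluated at the poles, is annihilated by $\mathsf S^{\mathsf T}$ on an open set. By analyticity it is annihilated throughout the exterior.

Choose a pole that occurs in the combination, and take the coefficient of the highest power of $t$ multiplying $e^{i\omega_jt}$. This gives $\mathsf S^{\mathsf T}(e^{i\omega_jt-im\phi}v_2)=0$. On such functions $l$ acts as $\mathcal H\partial_r\mathcal H^{-1}$. For each $\theta$, the function $\mathcal H^{-1}v_2$ thus solves a third-order ordinary differential equation with an ordinary point at $r_c$, and it is analytic there. Equation~\eqref{eq:exponent} forces $v_2=0$.

With $v_2=0$, the transposed equations associated with $y_1$, $y_2$ and $y_4$ give
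\begin{gather*}
v_3=b\,\mathsf L^{\mathsf T}v_1,\qquad v_4=-\tfrac12b\,\mathsf D^{\mathsf T}v_1,\\
\mathsf D^{\mathsf T}(b\,\mathsf L^{\mathsf T}v_1)=\tfrac12\mathsf L^{\mathsf T}(b\,\mathsf D^{\mathsf T}v_1).
\end{gather*}
Since $v\ne0$, we have $v_1\ne0$. Insert Eq.~\eqref{eq:exponent} for $v_1$, and use $\mathsf D^{\mathsf T}=-\mathcal H\partial_r\mathcal H^{-1}+3/\bar\varrho$. As $\nu\ne0$, the coefficient of $(r_c-r)^{\nu-1}$ yields $b\,\mathsf L^{\mathsf T}\alpha=\tfrac12\mathsf L^{\mathsf T}(b\alpha)$ at $r=r_c$. That is,
\[
\alpha'=\Big[\cot\theta+\frac m{\sin\theta}+O(1)\Big]\alpha .
\]
A nonzero solution behaves as $\theta^{1+m}$ at the north pole and as $(\pi-\theta)^{1-m}$ at the south pole. For $|m|\ge2$ it is unbounded, which is a contradiction. This proves Result~3.

\section{The single-exponential fit}\label{app:fit}

This is a one-pole least-squares approximation problem of the type studied in Ref.~\cite{Meier}. Put $t'=t-t_0$ and remove the factor $e^{-i\operatorname{Re}\omega_{\rm EP}t}$. The Laguerre functions $e_n=e^{-\gamma t'}L_n(2\gamma t')$ are orthogonal on $t'\ge0$ and have equal norms. The signal is $\alpha_0e_0+\alpha_1e_1$, where $(\alpha_0,\alpha_1)$ is an invertible linear function of $(A,B)$.

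Parametrize the trial frequency by
\[
\omega=\operatorname{Re}\omega_{\rm EP}-i\gamma\,\frac{1+\zeta}{1-\zeta},\qquad|\zeta|<1 .
\]
By the Laguerre generating function, the trial exponential is proportional to $\sum_n\zeta^ne_n$. After fitting its amplitude, the relative error $\mathcal E$ satisfies
\[
1-\mathcal E^2=\frac{(1-|\zeta|^2)\,|\alpha_0+\alpha_1\bar\zeta|^2}{|\alpha_0|^2+|\alpha_1|^2}.
\]

For $\alpha_0\ne0$, the maximum requires $\zeta$ to have the phase of $\alpha_1/\alpha_0$. Differentiating in $|\zeta|$ then gives the unique maximizer,
\[
\frac{\alpha_1}{\alpha_0}=\frac{\zeta}{1-2|\zeta|^2},\qquad|\zeta|<\frac1{\sqrt2}.
\]
Every point of this open disc occurs. For $\alpha_0=0$, the maximizers form the circle $|\zeta|=1/\sqrt2$. The closed disc maps onto Eq.~\eqref{eq:disc}.

At the maximizer, with $u=|\zeta|^2$,
\[
\mathcal E^2=\frac{u^2(1+u)}{1-3u+4u^2}.
\]
This increases from $0$ to $3/4$ on $0\le u\le1/2$, which proves Result~4.

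For the complete signal of Result~2, take $\Gamma>\gamma$ and choose $A+Bt=\alpha_0+\alpha_1[1-2\gamma(t-t_0)]$ with $\alpha_0,\alpha_1$ fixed. Then $|A|+|B|=O(t_0)$, and the remainder has relative norm $O(t_0e^{-(\Gamma-\gamma)t_0})$ on $t\ge t_0$. The normalized overlap therefore converges uniformly in $\zeta$ as $t_0\to\infty$. The best-fit error converges, and so does the best-fit frequency when $\alpha_0\ne0$.

\end{document}
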